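\documentclass[a4paper,onecolumn,11pt]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KN}{\mathcal{K}_N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optimal Probability of Finding the Ground State of a Ferromagnetic Chain via Quantum Approximate Optimization Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finding the aligned configuration of a periodic ferromagnetic chain is a basic test of the Quantum Approximate Optimization Algorithm (QAOA). The best mean energy at each depth was established recently, but the mean does not tell how often the ground state is measured. In this work we prove that, for $N$ spins and depth $p$, the largest ground-state probability over all angles is
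\[
2\Big(\cos\frac{\pi}{4p+4}\Big)^{(2p+2)N},
\]
up to an explicit relative error that is exponentially small in $N/p$, uniformly in $p$. We also obtain the optimal Gibbs objective at every temperature and the optimal exponents of both tails of the energy distribution. The known optimal mean energy is the infinite-temperature limit of these formulas. Angles that minimize the mean energy find the ground state exponentially less often than the best angles.
\end{abstract}

\section{Introduction}

The Ising model describes a magnet by two-valued spins, and the search for its ground state is the standard form of many combinatorial optimization problems. The Quantum Approximate Optimization Algorithm (QAOA) carries out this search with $p$ alternating layers of cost and mixing operators \citep{fgg}. Bozpolat \citep{bozpolat} simulated it with $p=10$ on periodic iron chains of $12$, $16$ and $20$ atoms. The angles were trained on the energy, and the sampled configurations were counted. The aligned configuration was obtained only for the longest chain, which was attributed to a size effect. This raises the question of how often QAOA can return the ground state at a given length and depth.

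The mean energy of this chain is well understood. The circuit decomposes into two-level systems \citep{wang}, and for $N\ge 2p+2$ the mean fraction of unsatisfied bonds is at least $1/(2p+2)$ \citep{mbeng}. Farhi, Goldstone and Gutmann conjectured that this value is attained \citep{fgg}. Marwaha \citep{marwaha} and Kol et al.\ \citep{kol} proved the conjecture in 2026 using quantum signal processing. Marwaha also showed that the ground state can be prepared exactly when $N\le 2p+1$. Classical local algorithms have since been compared with the optimal mean \citep{vijendran}.

Less is known about the ground-state probability for $N\ge 2p+2$. A product formula gives it for prescribed angles \citep{dreyer}, but we know of no determination of its maximum. The light-cone and symmetry argument of Bravyi et al.\ \citep{bravyi} yields the upper bound $2^{1-\lfloor N/(2p+1)\rfloor}$, and the optimal mean energy yields $e^{-N/(4p+4)}$. For large $p$ the exponents of these bounds are about $0.35N/p$ and $0.25N/p$.

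In this work we determine the maximum, including its prefactor. Its exponent for large $p$ is $\pi^2N/(16p)\approx0.62N/p$. We then solve the same problem for the Gibbs objective \citep{li} and for every energy threshold. We start from the representation used in \citep{marwaha,kol}. Their quadratic optimization is replaced by a logarithmic one, which is related to a problem of Hal\'asz solved by Lachance, Saff and Varga \citep{lsv}. A convexity argument then carries the solution over to finite chains, uniformly in the depth.

\section{Material and Method}

We consider $N\ge3$ spins with periodic boundary conditions and exchange constant $J>0$,
\begin{equation}
H=-J\sum_{j=1}^N Z_jZ_{j+1}=-JN+2JK,\qquad K=\sum_{j=1}^N\frac{1-Z_jZ_{j+1}}2 .
\end{equation}
Here $K$ counts the domain walls, and $K=0$ exactly for the two aligned configurations. At depth $p\ge1$, QAOA prepares
\begin{equation}
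e^{i\beta_p\sum X_j}e^{i\gamma_p\sum Z_jZ_{j+1}}\cdots e^{i\beta_1\sum X_j}e^{i\gamma_1\sum Z_jZ_{j+1}}|+\rangle^{\otimes N}
\end{equation}
and measures all spins. We write $\Pr$ and $\E$ for probabilities and means of this measurement, and
\[
S^*_{N,p}=\max_{\gamma,\beta}\Pr(K=0).
\]
For even $N$, flipping every second spin turns the problem into MaxCut on a cycle, with $K$ uncut edges. Our results therefore hold for that problem too.

Throughout we use
\[
d=2p+1,\quad L=2p+2,\quad x=\cos\tfrac k2,\quad s=\sin\tfrac k2,\quad z=e^{ik},\quad \av{u}=\frac1{2\pi}\int_0^{2\pi}u(k)\,dk .
\]
The momenta are $\KN=\{(2m-1)\pi/N:1\le m\le N\}$, so that $z^N=-1$ on $\KN$. The Chebyshev polynomials $T_L$ and $U_d$ satisfy $T_L'=LU_d$ and $1-T_L(y)^2=(1-y^2)U_d(y)^2$.

\paragraph{Reduction to a polynomial.}
The first lemma collects known facts \citep{wang,bastidas,marwaha,kol}. We derive them in the form we need.

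\begin{lemma}\label{lem:red}
Each choice of angles determines complex polynomials $P$ and $Q$, independent of $N$, with the following properties. $P$ is odd of degree at most $d$, $Q$ is even of degree at most $d-1$, and for real $k$
\[
|P(x)|^2+s^2|Q(x)|^2=1,\qquad |Q(x)|\le d .
\]
With $f(k)=|P(x)|^2$, and with $0^0=1$,
\begin{equation}\label{eq:gen}
\E\,t^K=\prod_{k\in\KN}\big[1-(1-t^2)f(k)\big]^{1/2}\qquad(t\ge0).
\end{equation}
Conversely, let $P$ be a real odd polynomial of degree at most $d$, with $|P|\le1$ on $[-1,1]$ and $|P|\ge1$ on the rest of the real line. Then some angles give $f=P(x)^2$.
\end{lemma}

\begin{proof}
The state has $\prod_jX_j=1$, so the Jordan--Wigner fermions have momenta in $\KN$. Each pair $\pm k$ with $0<k<\pi$ forms an independent two-level system with Pauli matrices $\tau$ and initial state $|0\rangle$ \citep{wang}. On it, $\sum X_j$ acts as $2\tau_z$ and $\sum Z_jZ_{j+1}$ acts as $2h_k$, where
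\[
h_k=-\cos k\,\tau_z+\sin k\,\tau_x=-W\tau_zW^\dagger,\qquad W=e^{ik\tau_y/2}.
\]
For odd $N$ the unpaired mode $k=\pi$ stays empty, and in all cases $K=\sum_{0<k<\pi}(1-h_k)$. A pair thus contributes two walls if it is found in the state $W|0\rangle$, and none otherwise. Since $W^\dagger=\tau_zW\tau_z$, the amplitude of $W|0\rangle$ is, up to a phase,
\begin{equation}\label{eq:qsp}
\langle0|We^{i\phi_1\tau_z}W\cdots e^{i\phi_{2p}\tau_z}W|0\rangle .
\end{equation}
The $\phi_j$ are the numbers $2\beta_l$ and $-2\gamma_l$ shifted by $\pi/2$, so they are free parameters.

We now use the quantum signal processing theorem \citep[Theorem 3]{gslw}. It states that, up to constant phases, the first rows of the products in \eqref{eq:qsp} are exactly the rows $(P(x),sQ(x))$ with the stated degrees, parities and normalization. Each factor $W$ increases the modulus of the off-diagonal entry by at most $|s|$, so $|Q|\le d$. Independence of the pairs gives \eqref{eq:gen}, because $f(2\pi-k)=f(k)$ and $f(\pi)=0$.

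For the converse, write $(1-P(x)^2)/(1-x^2)=V(x^2)$ with a real polynomial $V$ of degree at most $2p$. The hypotheses give $V\ge0$ on $[0,\infty)$. Also $V>0$ on $(-\infty,0)$, since $P^2\le0$ on the imaginary axis. Hence $V=|q|^2$ on the real line for a polynomial $q$ of degree at most $p$, and we may take $Q(x)=q(x^2)$.
\end{proof}

We call $f$ the \emph{profile} of the angles. Every profile belongs to the convex set $\mathcal F$ of real trigonometric polynomials of degree at most $d$ with $0\le f\le1$ and $f(0)=1$. The ground-state probability is
\[
S(f)=\prod_{k\in\KN}(1-f(k))^{1/2}.
\]

\paragraph{The extremal profiles.}
For $t\ge0$, let $c_t$ be the largest root of $T_L(c)=t$. Explicitly,
\begin{equation}\label{eq:ct}
c_t=\cos\frac{\arccos t}{L}\quad(t\le1),\qquad c_t=\cosh\frac{\operatorname{arcosh}t}{L}\quad(t\ge1).
\end{equation}
Define
\begin{equation}\label{eq:ft}
f_t(k)=\left[\frac{U_d(c_t\cos\frac k2)}{U_d(c_t)}\right]^2 .
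\end{equation}
Each $f_t$ is a profile. Indeed, $U_d(\cos\varphi)=\sin L\varphi/\sin\varphi$ gives $|U_d|\le1/\sin\frac\pi{2L}=U_d(c_0)$ on $[-c_0,c_0]$, and $U_d$ increases on $[c_0,\infty)$. So the converse part of Lemma~\ref{lem:red} applies.

The case $t=0$ of the next inequality is equivalent to the solution of Hal\'asz's problem in \citep{lsv}. We prove it for all $t$ by layer stripping, a standard tool of nonlinear Fourier analysis \citep{alexis}.

\begin{lemma}\label{lem:ext}
Let $f\in\mathcal F$ and $G=1-(1-t^2)f$. Then $\av{\ln G}\le2L\ln c_t$ if $0\le t<1$, and $\av{\ln G}\ge2L\ln c_t$ if $t>1$. Equality holds for $f=f_t$.
\end{lemma}

\begin{proof}
Let $\chi$ be the sign of $1-t$. We may assume $G\not\equiv0$. By the Fej\'er--Riesz theorem there are polynomials $A,B$ of degree at most $d$ with $|A(z)|^2=G$ and $|B(z)|^2=|1-t^2|f$, where $A$ has no zero in the open unit disc. If $\chi=-1$, then $G\ge1$ and $A$ has no zero in the closed disc. We have
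\[
|A|^2+\chi|B|^2=1\ \text{ on }|z|=1,\qquad |A(1)|=t,\qquad \av{\ln G}=2\ln|A(0)| .
\]

Consider any pair of degree at most $n$ that satisfies the first identity and has $A(0)\ne0$. If $\chi=-1$, assume also that $A$ has no zero in the closed disc. We claim that there are $\alpha_0,\dots,\alpha_n\ge0$ with
\begin{align*}
&|A(0)|=\textstyle\prod_j\cos\alpha_j,&&\arccos|A(1)|\le\textstyle\sum_j\alpha_j,\quad\alpha_j<\pi/2&&(\chi=1),\\
&|A(0)|=\textstyle\prod_j\cosh\alpha_j,&&\operatorname{arcosh}|A(1)|\le\textstyle\sum_j\alpha_j&&(\chi=-1).
\end{align*}
This is clear for $n=0$. For $n\ge1$, put $\mu=(|A(0)|^2+\chi|B(0)|^2)^{1/2}$. When $\chi=-1$, the maximum principle gives $|B|<|A|$ on the closed disc, so $\mu>0$ in both cases. Set $a=A(0)/\mu$, $b=B(0)/\mu$ and
\[
\tilde A=\bar aA+\chi\bar bB,\qquad z\tilde B=aB-bA .
\]
Then $|\tilde A|^2+\chi|\tilde B|^2=1$ on the circle and $\tilde A(0)=\mu$. The coefficient of $z^n$ in $\tilde A$ is $1/\mu$ times the $n$th Fourier coefficient of $|A|^2+\chi|B|^2$, so it vanishes. The new pair therefore has degree at most $n-1$. If $\chi=-1$, then $|a|>|b|$, and $\tilde A$ has no zero in the closed disc.

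Inverting the transformation gives $A=a\tilde A-\chi\bar bz\tilde B$, so $|A(0)|=|a||\tilde A(0)|$. For $\chi=1$, write $|a|=\cos\alpha_n$ and $|\tilde A(1)|=\cos\vartheta$ with both angles in $[0,\pi/2]$. The triangle inequality gives $|A(1)|\ge\cos(\alpha_n+\vartheta)$. For $\chi=-1$, the same step with hyperbolic functions gives $|A(1)|\le\cosh(\alpha_n+\vartheta)$. The claim follows by induction.

For $n=d$ there are $L$ angles. Since $\ln\cos$ is concave and decreasing, $|A(0)|\le c_t^L$ for $\chi=1$. Since $\ln\cosh$ is convex and increasing, $|A(0)|\ge c_t^L$ for $\chi=-1$. This proves the inequalities.

For the equality, put $c=c_t$, $\sigma=|1-c^2|^{1/2}$ and
\[
\binom AB=M^L\binom10,\qquad M=\begin{pmatrix}c&-\chi\sigma z\\ \sigma&cz\end{pmatrix}.
\]
On the circle $M$ preserves $|A|^2+\chi|B|^2$, and $\det M=z$, $\operatorname{tr}M=2cxe^{ik/2}$. The Cayley--Hamilton theorem gives $|B|=\sigma|U_d(cx)|$. Hence $|A|^2=1-(1-t^2)f_t$, while $A(0)=c^L$. If $\chi=1$, Jensen's formula gives $\av{\ln|A|^2}\ge2L\ln c$, which matches the upper bound. If $\chi=-1$, each application of $M$ preserves $|B|<|A|$ on the closed disc. Then $A$ has no zero there, and Jensen's formula gives equality.
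\end{proof}

\paragraph{Estimates off the real axis.}
We need three classical estimates. Let $u$ be a finite sum of terms $a_\xi e^{i\xi k}$ with real frequencies $|\xi|\le\omega$. If $u$ is real with $|u|\le C$ on the real line, then
\begin{equation}\label{eq:ds}
|u(k+iy)|\le C\cosh\omega y,\qquad|\im u(k+iy)|\le C\sinh\omega|y| .
\end{equation}
The first bound is due to Duffin and Schaeffer \citep{ds,boas}. The second follows by applying the first to $u'$, which is bounded by $\omega C$ by Bernstein's inequality, and integrating in $y$.

If $u$ is real or even and its frequencies differ by integers, Parseval's identity gives
\begin{equation}\label{eq:pars}
\av{|u(\cdot+iy)|^2}\le\cosh(2\omega y)\,\av{|u|^2}.
\end{equation}

Finally, let $v$ be $2\pi$-periodic, real on the real line, and analytic near the strip $|\im k|\le h$. Shifting the contour bounds its Fourier coefficients by $|\hat v(n)|\le e^{-|n|h}\av{|v(\cdot+ih)|}$. Since $\sum_{\KN}v=N\sum_m(-1)^m\hat v(mN)$, we obtain
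\begin{equation}\label{eq:trap}
\frac12\Big|\sum_{k\in\KN}v(k)-N\av v\Big|\le\frac{N\av{|v(\cdot+ih)|}}{e^{Nh}-1}.
\end{equation}

\section{Results}

\paragraph{The ground-state probability.}
Short chains are solved exactly, as was known from \citep{marwaha}. If $N\le2p+1$, take $P=T_N$ for odd $N$ and $P=xT_N$ for even $N$ in Lemma~\ref{lem:red}. Then $f=0$ on $\KN$, and $S^*_{N,p}=1$. Our main theorem covers all other lengths.

\begin{theorem}\label{thm:main}
Let $p\ge1$ and $N\ge L=2p+2$. Put $\nu=N/L$ and $\varepsilon=\nu/(e^\nu-1)$. Then
\begin{equation}
2\Big(\cos\frac\pi{2L}\Big)^{LN}e^{-3\varepsilon}\;\le\;S(f_0)\;\le\;S^*_{N,p}\;\le\;2\Big(\cos\frac\pi{2L}\Big)^{LN}e^{12\varepsilon}.
\end{equation}
The angles that realize $f_0$ do not depend on $N$.
\end{theorem}

\begin{proof}
Put $\theta=\pi/(2L)$, $c=\cos\theta$, $\sigma=\sin\theta$ and $T=T_L(cx)$. Let $F=1-f_0=1-\sigma^2U_d(cx)^2$. From $1-c^2x^2=\sigma^2+c^2s^2$ we get
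\begin{equation}\label{eq:fact}
F=\frac{c^2s^2}{\sigma^2+c^2s^2}\,(1+R^2),\qquad\frac{1-F}F=\frac{\tan^2\theta\,(1-T^2)}{s^2(1+R^2)},\qquad R=\frac{\sigma T}{cs}.
\end{equation}
The polynomial $T_L(cx)$ is even and vanishes at $x=\pm1$. Thus $R$ is $s$ times an even polynomial in $x$. It is a real trigonometric sum with half-integer frequencies of modulus at most $d/2$.

\emph{Step 1: a strip without zeros.}
For real $k$, write $c|x|=\cos(\theta+\xi)$ with $0\le\xi\le\pi/2-\theta$. Then
\[
T^2=\sin^2L\xi\le L\sin\xi,\qquad c^2s^2=\sin\xi\,\sin(\xi+2\theta)\ge\sin\xi\,\sin2\theta ,
\]
where the last inequality uses $3\theta\le\pi/2$. Since $L\ge4$,
\begin{equation}\label{eq:R}
R^2\le\frac L2\tan\theta\le2\tan\frac\pi8<0.83 .
\end{equation}
Take $h=1/L$. On the strip $|\im k|\le h$, Eq.~\eqref{eq:ds} gives
\begin{equation}\label{eq:strip}
\re R^2\ge-(\im R)^2\ge-0.83\sinh^2\tfrac12>-\tfrac14 .
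\end{equation}
So $v_1=\ln(1+R^2)=\int_0^1R^2(1+\lambda R^2)^{-1}d\lambda$ is analytic near the strip, and $|v_1|\le\frac43|R|^2$ on it.

\emph{Step 2: the value of $S(f_0)$.}
With $w=(1-\sigma)/(1+\sigma)$, the first identity in \eqref{eq:fact} reads
\[
F=w\,\frac{|1-z|^2}{|1-wz|^2}\,(1+R^2).
\]
Lemma~\ref{lem:ext} gives $2L\ln c=\av{\ln F}=\ln w+\av{v_1}$. Using $\prod_{\KN}(1-az)=1+a^N$ with $a=1$ and $a=w$, we find
\begin{equation}\label{eq:S0}
\ln\frac{S(f_0)}{2c^{LN}}=-\ln(1+w^N)+\frac12\Big(\sum_{\KN}v_1-N\av{v_1}\Big).
\end{equation}
We have $-\ln w=2\int_0^\theta\sec\varphi\,d\varphi$, which lies between $2\theta$ and $2\tan\theta$. Hence
\[
0\le\ln(1+w^N)\le e^{-\pi\nu}\le0.12\,\varepsilon .
\]
By \eqref{eq:R}, $\tan\theta\le1.66/L$. Together with $\ln c\le-\theta^2/2$ this gives $\av{v_1}\le(3.32-\pi^2/4)/L<0.86/L$. On the real line $R^2\le1$, so $R^2\le v_1/\ln2$ and $\av{R^2}\le1.25/L$. Then \eqref{eq:pars} yields
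\[
\av{|v_1(\cdot+ih)|}\le\tfrac43\cosh(1)\cdot\frac{1.25}L<\frac{2.6}L .
\]
By \eqref{eq:trap}, the last term of \eqref{eq:S0} has modulus at most $2.6\varepsilon$. Therefore
\begin{equation}\label{eq:two}
-3\varepsilon\le\ln\frac{S(f_0)}{2c^{LN}}\le2.6\varepsilon .
\end{equation}

\emph{Step 3: comparison with arbitrary angles.}
Let $f$ be any profile with $S(f)>0$, and put $g=1-f=s^2|Q(x)|^2$. By \eqref{eq:fact}, $g/F$ is bounded on the real line. For $0<\lambda<1$ the function $(1-\lambda)f_0+\lambda f$ lies in $\mathcal F$, so Lemma~\ref{lem:ext} gives $\av{\ln(1+\lambda(g/F-1))}\le0$. Dividing by $\lambda$ and letting $\lambda\to0$ shows that $\av{g/F}\le1$. With $\ln y\le y-1$, it follows that
\begin{equation}\label{eq:dual}
\ln\frac{S(f)}{S(f_0)}\le\frac12\sum_{\KN}\Big(\frac gF-1\Big)\le\frac12\Big(\sum_{\KN}\frac gF-N\Big\langle\frac gF\Big\rangle\Big).
\end{equation}
Let $Q^*$ be the polynomial whose coefficients are the conjugates of those of $Q$. By \eqref{eq:fact},
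\[
\frac gF=g+v_2,\qquad v_2=\tan^2\theta\;Q(x)Q^*(x)\,\frac{1-T^2}{1+R^2}.
\]
The term $g$ has degree at most $d<N$, so it contributes nothing to the right side of \eqref{eq:dual}.

The function $v_2$ is analytic near the strip, and we bound its factors on the line $\im k=h$. First, $|1+R^2|\ge3/4$ by \eqref{eq:strip}. Second, \eqref{eq:ds} applied to $1-2T^2$, which has degree $L$ in $k$, gives $|1-T^2|\le(1+\cosh1)/2$. Third, on the real line $|Q|^2\le\min(d^2,s^{-2})$, so
\[
\av{|Q|^2}\le\frac1\pi\Big(\int_0^{2/d}d^2\,dk+\int_{2/d}^\pi\frac{dk}{s^2}\Big)=\frac{2d+2\cot(1/d)}\pi\le\frac{4L}\pi .
\]
Both $Q(x)$ and $Q^*(x)$ are even in $k$ and of degree at most $p$. By Cauchy--Schwarz and \eqref{eq:pars}, the mean of $|QQ^*|$ on the line $\im k=h$ is at most $\cosh(1)\,4L/\pi$. Altogether,
\[
\av{|v_2(\cdot+ih)|}\le\Big(\frac{1.66}L\Big)^2\cdot\frac43\cdot\frac{1+\cosh1}2\cdot\cosh(1)\,\frac{4L}\pi<\frac{9.2}L .
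\]
Equations \eqref{eq:trap} and \eqref{eq:dual} now give $S(f)\le S(f_0)e^{9.2\varepsilon}$. Combining this with \eqref{eq:two} completes the proof.
\end{proof}

At $p=1$ the theorem gives $S^*_{N,1}\sim2\big((3+2\sqrt2)/8\big)^N$. At $p=10$ and $N=220$ it gives $S^*\approx8.7\times10^{-6}$ to within one percent, whereas the light-cone bound is $2^{-9}\approx2\times10^{-3}$. Because the error is uniform in $p$, the theorem also fixes the depth needed for a given number of shots.

\begin{corollary}
Let $\delta=\delta_N\to0$ with $\ln(1/\delta)=o(N)$. The least depth for which $S^*_{N,p}\ge\delta$ is
\[
(1+o(1))\,\frac{\pi^2N}{16\ln(1/\delta)} .
\]
\end{corollary}

\begin{proof}
If $L\to\infty$ and $N/L\to\infty$, Theorem~\ref{thm:main} gives $-\ln S^*_{N,p}=(1+o(1))\pi^2N/(8L)$. Apply this at depths a fixed factor above and below the stated value. The probability $S^*_{N,p}$ is nondecreasing in $p$, since a layer with zero angles can always be added.
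\end{proof}

Theorem~\ref{thm:main} does not follow from locality and spin-flip symmetry alone. If $d$ divides $N$ and the angles may depend on the site, one can grow a GHZ state outward from the centre of each block of $d$ spins, as in \citep{bravyi}. This attains the light-cone bound $2^{1-N/d}$.

\paragraph{The Gibbs objective.}
For $t=e^{-2bJ}$, the mean $\E\,t^K$ equals $e^{-bJN}\,\E\,e^{-bH}$. Maximizing it for $t<1$ is the Gibbs objective at inverse temperature $b$ \citep{li}. Minimizing it for $t>1$ suppresses outcomes of high energy.

\begin{theorem}\label{thm:gibbs}
Let $\mathcal Z^*(t)$ be the maximum of $\E\,t^K$ over all angles if $0\le t<1$, and the minimum if $t>1$. Put $r=\big|\frac{1-t}{1+t}\big|^{N/d}$. For all $N\ge3$ and $p\ge1$,
\begin{equation}
(1-r)^d\,c_t^{LN}\le\mathcal Z^*(t)\le(1+r)^d\,c_t^{LN}.
\end{equation}
The value at the profile $f_t$ obeys the same bounds. In particular, $\mathcal Z^*(t)\sim c_t^{LN}$ as $N\to\infty$ for fixed $p$ and $t>0$.
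\end{theorem}

\begin{proof}
For any profile, factor $G=|A|^2$ as in Lemma~\ref{lem:ext}. Write $A(z)=A(0)\prod_{j=1}^d(1-w_jz)$ with $|w_j|\le1$. By \eqref{eq:gen},
\begin{equation}\label{eq:roots}
\E\,t^K=e^{N\av{\ln G}/2}\prod_{j=1}^d|1+w_j^N| .
\end{equation}
If $w_j\ne0$, then $G$ vanishes at a complex $k$ with $|\im k|=\ln(1/|w_j|)$. At that point $2f-1=(1+t^2)/(1-t^2)$. Since $|2f-1|\le1$ on the real line, \eqref{eq:ds} gives
\[
\cosh(d\im k)\ge\frac{1+t^2}{|1-t^2|}=\cosh\ln\Big|\frac{1+t}{1-t}\Big| .
\]
Hence $|w_j|^N\le r$. The theorem follows from \eqref{eq:roots} and Lemma~\ref{lem:ext}.
\end{proof}

\paragraph{Every energy threshold.}
We next ask for the best chance of a sample with at most $\rho N$ walls, and the smallest risk of a sample with at least $\rho N$ walls. Define $\Lambda(\eta)=L\ln c_t$ with $t=e^\eta$. Then
\[
\frac1{\Lambda'(\eta)}=\frac{c_tU_d(c_t)}{t}=\frac2L\sum_y\frac{c_t^2}{c_t^2-y^2},
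\]
where $y$ runs over the positive zeros of $T_L$. So $\Lambda'$ increases strictly from $0$ to $1$, and $\Lambda'(0)=1/L$. For $0<\rho<1$, let $t=t_\rho$ be the solution of $\Lambda'(\ln t)=\rho$. The Legendre transform of $\Lambda$ is $I(\rho)=\rho\ln t-L\ln c_t$. In parametric form,
\begin{align}
\rho&=\frac{\tan(\alpha/L)}{\tan\alpha},&I&=\rho\ln\cos\alpha-L\ln\cos\frac\alpha L&&\Big(\rho<\frac1L,\ 0<\alpha<\frac\pi2\Big),\\
\rho&=\frac{\tanh(\alpha/L)}{\tanh\alpha},&I&=\rho\ln\cosh\alpha-L\ln\cosh\frac\alpha L&&\Big(\rho>\frac1L,\ \alpha>0\Big).
\end{align}

\begin{theorem}\label{thm:tails}
Fix $p\ge1$. As $N\to\infty$,
\begin{align*}
\max_{\gamma,\beta}\Pr(K\le\rho N)&=e^{-NI(\rho)+o(N)}&&\text{for }0<\rho<1/L,\\
\min_{\gamma,\beta}\Pr(K\ge\rho N)&=e^{-NI(\rho)+o(N)}&&\text{for }1/L<\rho<1 .
\end{align*}
In both cases the profile $f_t$ with $t=t_\rho$ attains the exponent.
\end{theorem}

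\begin{proof}
For a profile $f$, put $\Lambda_f(\eta)=\frac12\av{\ln(1+(e^{2\eta}-1)f)}$. This function is smooth, and it is strictly convex because $f$ is not constant. Let $\Lambda_f^*$ be its Legendre transform. Lemma~\ref{lem:ext} says that $\Lambda_f\le\Lambda$ for $\eta\le0$ and $\Lambda_f\ge\Lambda$ for $\eta\ge0$, with equality at $\eta=\ln t$ when $f=f_t$.

Suppose that the angles converge along a sequence of lengths, and let $f$ be the limiting profile. By \eqref{eq:gen}, $N^{-1}\ln\E\,e^{\eta K}\to\Lambda_f(\eta)$ for every real $\eta$. The G\"artner--Ellis theorem \citep[Theorem 2.3.6]{dz} then gives, for every open set $O$,
\begin{equation}\label{eq:ge}
\liminf\frac1N\ln\Pr(K/N\in O)\ge-\inf_O\Lambda_f^* .
\end{equation}

Let $\rho<1/L$, so that $t=t_\rho<1$. For all angles, Markov's inequality and Theorem~\ref{thm:gibbs} give
\[
\Pr(K\le\rho N)\le t^{-\rho N}\E\,t^K\le2^de^{-NI(\rho)} .
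\]
For $f=f_t$, the difference $\Lambda_f-\Lambda$ has a local maximum, equal to zero, at $\ln t$. Hence $\Lambda_f'(\ln t)=\rho$ and $\Lambda_f^*(\rho)=I(\rho)$. By strict convexity, $\Lambda_f^*$ is continuous near $\rho$. So \eqref{eq:ge} with $O=(-\infty,\rho)$ gives the matching lower bound.

Let $\rho>1/L$, so that $t=t_\rho>1$. For the profile $f_t$, Markov's inequality and Theorem~\ref{thm:gibbs} give $\Pr(K\ge\rho N)\le2^de^{-NI(\rho)}$. Conversely, take minimizing angles for each $N$. They lie in a compact torus, so every subsequence has a convergent subsequence. Call its limiting profile $f$. By \eqref{eq:ge}, it suffices to show that $\inf_{\rho'>\rho}\Lambda_f^*(\rho')\le I(\rho)$. If $\Lambda_f'(0)>\rho$, this infimum is zero. Otherwise, for $\rho<\rho'<1$,
\[
\Lambda_f^*(\rho')=\sup_{\eta\ge0}\big(\eta\rho'-\Lambda_f(\eta)\big)\le\sup_{\eta\ge0}\big(\eta\rho'-\Lambda(\eta)\big)=I(\rho'),
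\]
and we let $\rho'$ decrease to $\rho$.
\end{proof}

\paragraph{Training on the mean energy.}
For $N\ge L$ we have $\E K=\sum_{\KN}f=N\av f=N\Lambda_f'(0)$. Differentiating $\Lambda_f\ge\Lambda$ at $\eta=0^+$ gives $\E K\ge N/L$. Equality holds for $f_1=U_d(x)^2/L^2$. The theorem of \citep{marwaha,kol} is thus the point $t=1$ of the family \eqref{eq:ft}, and the ground-state search is the point $t=0$.

\begin{corollary}
For each $p\ge1$ there is $\kappa_p>0$ with the following property. For $N\ge L$, all angles that minimize the mean energy satisfy $\Pr(K=0)=O(e^{-\kappa_pN})\,S^*_{N,p}$.
\end{corollary}

\begin{proof}
As a function of $k$, $P(x)$ is a sum of $L$ exponentials whose coefficients add up to a number of modulus one. As in \citep{marwaha}, Cauchy--Schwarz shows that $\av f=1/L$ only if all these coefficients are equal. So every minimizer has the profile $f_1$. The profiles $f_0$ and $f_1$ have different zeros, and $f\mapsto\av{\ln(1-f)}$ is strictly concave where it is finite on $\mathcal F$. Lemma~\ref{lem:ext} therefore gives
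\[
\kappa_p=L\ln c_0-\tfrac12\av{\ln(1-f_1)}>0 .
\]
By \eqref{eq:roots}, $S(f_1)\le2^de^{-\kappa_pN}c_0^{LN}$. Now compare with Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

We have determined how often QAOA can find the ground state of a periodic ferromagnetic chain. The optimum is $2\cos^{LN}(\pi/2L)$ with $L=2p+2$, up to a relative error that vanishes exponentially in $N/L$. One family of Chebyshev profiles gives the optimal ground-state probability, Gibbs objective, mean energy and tail exponents.

These results also clarify the simulations of \citep{bozpolat}. At depth ten, every chain of at most $21$ atoms can be solved with certainty. The failures at $12$ and $16$ atoms therefore reflect the angles that were found, and are not a limitation of the circuit. For long chains the probability of success falls by a factor $\cos^{22}(\pi/44)\approx0.945$ per atom, even with the best angles.

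Two questions remain. When $N/L$ is bounded and at least one, Theorem~\ref{thm:main} fixes $S^*_{N,p}$ only up to a constant factor. The angles for $f_t$ are obtained by polynomial factorization and quantum signal processing, and we have no closed form for them.

\section{Acknowledgement}

The question studied here was prompted by \citep{bozpolat}. The use of quantum signal processing for QAOA on this chain is due to \citep{marwaha,kol}, and the polynomial inequality at $t=0$ is due to \citep{lsv}.

\section{Code and Data Availability}

No code, simulation or data was used. The numerical values in the text are evaluations of the stated formulas.

\begin{thebibliography}{99}

\bibitem{fgg} E. Farhi, J. Goldstone and S. Gutmann. A quantum approximate optimization algorithm. arXiv:1411.4028, 2014.

\bibitem{bozpolat} S. A. Bozpolat. Searching for possible spin configurations of Ferrum chain via quantum approximate optimization algorithm. arXiv:2211.12903, 2022.

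\bibitem{wang} Z. Wang, S. Hadfield, Z. Jiang and E. G. Rieffel. Quantum approximate optimization algorithm for MaxCut: a fermionic view. \emph{Phys. Rev. A} 97, 022304, 2018.

\bibitem{mbeng} G. B. Mbeng, R. Fazio and G. E. Santoro. Quantum annealing: a journey through digitalization, control, and hybrid quantum variational schemes. arXiv:1906.08948, 2019.

\bibitem{marwaha} K. Marwaha. The QAOA on the ring of disagrees. arXiv:2606.29562, 2026.

\bibitem{kol} U. Kol, M. Ben-Shahar, K. Sulimany and D. Englund. A machine-verified proof of a quantum-optimization conjecture. arXiv:2606.29687, 2026.

\bibitem{vijendran} V. Vijendran, D. E. Koh and S. M. Assad. Classical local algorithms beat QAOA on the ring of disagrees. arXiv:2612.06404, 2026.

\bibitem{dreyer} H. Dreyer, M. Bejan and E. Granet. Quantum computing critical exponents. arXiv:2104.01168, 2021.

\bibitem{bravyi} S. Bravyi, A. Kliesch, R. Koenig and E. Tang. Obstacles to variational quantum optimization from symmetry protection. \emph{Phys. Rev. Lett.} 125, 260505, 2020.

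\bibitem{li} L. Li, M. Fan, M. Coram, P. Riley and S. Leichenauer. Quantum optimization with a novel Gibbs objective function and ansatz architecture search. \emph{Phys. Rev. Research} 2, 023074, 2020.

\bibitem{lsv} M. Lachance, E. B. Saff and R. S. Varga. Inequalities for polynomials with a prescribed zero. \emph{Math. Z.} 168, 105--116, 1979.

\bibitem{bastidas} V. M. Bastidas, S. Zeytino\u{g}lu, Z. M. Rossi, I. L. Chuang and W. J. Munro. Quantum signal processing with the one-dimensional quantum Ising model. arXiv:2309.04538, 2023.

\bibitem{gslw} A. Gily\'en, Y. Su, G. H. Low and N. Wiebe. Quantum singular value transformation and beyond: exponential improvements for quantum matrix arithmetics. arXiv:1806.01838, 2018.

\bibitem{alexis} M. Alexis, G. Mnatsakanyan and C. Thiele. Quantum signal processing and nonlinear Fourier analysis. \emph{Rev. Mat. Complut.} 37, 655--694, 2024.

\bibitem{ds} R. J. Duffin and A. C. Schaeffer. On some inequalities of S. Bernstein and W. Markoff for derivatives of polynomials. \emph{Bull. Amer. Math. Soc.} 44, 289--297, 1938.

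\bibitem{boas} R. P. Boas. \emph{Entire Functions}. Academic Press, 1954.

\bibitem{dz} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\end{thebibliography}

\end{document}
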